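# Heat plateau and exponentially long adiabatic time of a trapped Bose gas with Mott barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear interaction ramp, of amplitude $\delta U$ and duration $\tau$, in the Bose-Hubbard chain with a harmonic trap of strength $V_0$. The atom number $N$ is large, $V_0N^2$ is fixed, and the hopping is small but independent of $N$. When a Mott shell surrounds a doubly occupied core, we prove that only $O(\ln N)$ atoms cross it for all $N^{17}\le\tau\le e^{cN}$. Throughout this range the heat stays on an extensive plateau, equal to $\delta U^2/(V_0N)$ at leading order in the hopping. The adiabatic time is $e^{\Theta(N)}$. A small superfluid core also gives a plateau, over an exponentially wide range of ramp times. In contrast, a cloud with a single Mott domain becomes adiabatic in polynomial time. The proofs concern the exact dynamics, with no occupation cutoff and no assumption on spectral gaps.

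## I. Introduction

Preparing a lattice gas by a slow change of parameters requires the atoms to rearrange within the trap. Insulating domains obstruct this motion, and very slow mass transport has been observed experimentally [1].

Bernier, Poletti, Barmettler, Roux and Kollath [2], extending Ref. [3], analyzed this effect for linear interaction ramps in one dimension. They simulated up to 48 atoms and ramp times of a few tens of hopping times. When the central filling exceeds one, they found that "Mott barriers" leave the gas highly excited even for the slowest ramp. Such simulations cannot determine how long the freezing lasts or how it scales with the atom number.

Related evidence comes from Gutzwiller dynamics, which also indicates fast equilibration when no atoms need to cross a Mott region [4], and from simulations of lattice loading [5]. A mean-field tunneling calculation gives an exponentially small Josephson coupling across a Mott shell [6]. A recent study of one-dimensional gases invokes Mott barriers to explain its measurements, and notes that little is known about the associated transport time [7].

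General rigorous results do not supply this time. Prethermalization bounds [8] are controlled by $U/J$ and do not grow with $N$. The theory of Ref. [9] starts from locally gapped states, whereas the trapped gas contains superfluid regions. The method of Ref. [10] allows gapless states, but needs a macroscopic energy barrier to give times exponential in the size. Here an atom needs only an energy of order $U$ to pass.

In this work we prove that the freezing lasts for a time exponential in $N$, and no longer. We also compute the heat it leaves, and show that the adiabatic time is polynomial for a cloud with a single Mott domain.

Section II states the result and develops the estimates used to prove it. Section III treats ramps in the presence of a barrier: we bound the gaps of the separate domains, construct a branch of approximate eigenstates, and show that the gas follows this branch. Section IV deals with the recovery of adiabaticity. Two arguments based on a pair of replicas are given in the appendices.

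## II. Model and basic estimates

### A. Trapped chain, ramp and main result

We take an even number $N$ of bosons on $L=2N$ sites, with the potential $V_0(l-\frac{L+1}2)^2$. In units $\hbar=V_0N^2/4=1$,

$$
H(U)=-J\sum_l\big(b_{l+1}^\dagger b_l+{\rm h.c.}\big)+UI+\sum_l x_l^2n_l ,\tag{1}
$$

where $I=\sum_lI_l$, $I_l=\frac12b_l^{\dagger2}b_l^2$, $x_l=(l-\frac{L+1}2)/R$ and $R=N/2$. The state $\Psi(t)$ starts in the ground state at $U_i$ and evolves with $U(t)=U_i+\delta U\,t/\tau$, where $\delta U=U_f-U_i$. The heat is

$$
Q(\tau)=\langle\Psi(\tau)|H(U_f)|\Psi(\tau)\rangle-E_{\rm gs}(U_f).
$$

At $J=0$, a profile with filling two for $|x|<(1-y)/2$ and filling one out to $|x|=(1+y)/2$ has energy

$$
R\left[\tfrac16+\tfrac12y^2+U(1-y)\right]+O(1).\tag{2}
$$

For $3-2\sqrt2<U<1$ the ground state has this form, with $y=U$. For $U>1$ it has a single tier. We consider three situations.

- **(A) Two tiers:** $U_i,U_f\in(3-2\sqrt2,1)$ and $U_f>U_i/2$. Set $x_\pm=(1\pm U_i)/2$ and $x_*^2=(x_+^2+x_-^2)/2$.
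- **(B) Small core:** $|U_i-1|\le J^{1/5}$ and $U_f>1$. Set $x_*^2=1/2$. This range covers the passage of the central filling from one to two, and hence the superfluid-core geometry of Ref. [2].
- **(C) One tier:** $U_i,U_f>1$.

Let $L_{\rm in}$ be the number of sites with $|x_l|<x_*$, and $N_{\rm in}$ their number operator. Positive constants $c,C$ may depend on $U_i,U_f$ (only on $U_f$ in case B), but not on $N$, $\tau$ or $J$.

**Theorem.** *Fix a sufficiently small $J>0$, and let $N$ be sufficiently large. In cases A and B there are numbers $k_{\rm in}$ and $Q_*$, independent of $\tau$, such that*

$$
\max_{0\le t\le\tau}\|(N_{\rm in}-k_{\rm in})\Psi(t)\|\le C\ln N,\qquad |Q(\tau)-Q_*|\le C \tag{3}
$$

*in the following ranges.*

*In case A, Eq. (3) holds for $N^{17}\le\tau\le e^{cN}$, and*

$$
Q_*=\left[\tfrac14\delta U^2+O(\sqrt J)\right]N.\tag{4}
$$

*In case B, it holds for $\exp(J^{1/6}N)\le\tau\le e^{cN}$. The excess core population $d=k_{\rm in}-L_{\rm in}$ is nonnegative, and*

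$$
Q_*\ge(\delta U-CJ^{1/5})\,d.\tag{5}
$$

*In case C, $Q(\tau)\le CN^{16}/\tau^2$ for all $\tau$.*

*In all three cases, $Q(\tau)\le(C/J)^{CN}/\tau^2$ for all $\tau$.*

Define $\tau_{\rm ad}=\sup\{\tau:Q(\tau)>qN\}$ for a small fixed $q>0$. Then $\ln\tau_{\rm ad}=\Theta(N)$ in case A with $\delta U\ne0$, and in case B whenever $d$ is proportional to $N$. In case C, $\tau_{\rm ad}$ is at most polynomial. In the original units, the leading term of (4) is $\delta U^2/(V_0N)$.

### B. Methods

The tools of this section adapt classical ideas: switching arguments [11], quantum loop representations [12], Gaussian inequalities [13] and Simon-Lieb inequalities [14]. Replica positivity has also been applied to the Bose-Hubbard model in Ref. [15]. We prove the versions that we need.

A *chain* is a Bose-Hubbard Hamiltonian on an interval, with interaction $U$, hoppings in $[0,J]$ and bounded potentials. If no hopping vanishes, the chain is *connected* and has a unique positive $n$-atom ground state $\psi_n$, of energy $E_n$. Inequalities between vectors are componentwise in the Fock basis. We define

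$$
\mu_n=E_{n+1}-E_n,\qquad\Delta_n=\mu_n-\mu_{n-1},\qquad\varphi_n(l)=\langle\psi_n|b_l|\psi_{n+1}\rangle .
$$

The first step of Appendix B, which uses nothing else in the paper, shows that the charge gap $\Delta_n$ is nonnegative. The addition energies $\mu_n$ of a disconnected chain are therefore those of its components, merged in increasing order.

#### 1. Imaginary-time correlations

In an *ensemble*, the hoppings and potentials are piecewise constant in imaginary time $s$, and equal those of one fixed chain for large $|s|$. The boundary vector at both ends is a product of ground states of the components of that chain, with at most $N$ atoms in total. The potentials $V_l(s)$ include chemical potentials. For large $|s|$, that of a component with $n$ atoms lies in $[\mu_{n-1},\mu_n]$.

We write $\langle\cdots\rangle$ for normalized time-ordered averages, and $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. Let

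$$
G(l,s;j,s')=\langle b_l(s)b_j^\dagger(s')\rangle,\qquad\Gamma=\sup G .
$$

The choice of chemical potentials makes $\Gamma$ finite. In a stationary ensemble, $\Gamma\le N+1$.

A *leg* is one operator $b_l(s)$ or $b_l^\dagger(s)$. Legs at equal times carry a fixed order. A set $A$ of legs is *neutral* if it has equally many of each kind. Its Wick sum $\mathcal W(A)$ is the sum, over pairings of annihilators with creators, of the products of $G$.

**Lemma 1.** *For disjoint neutral sets $A$ and $B$,*

$$
0\le\langle A\rangle\le\mathcal W(A),\tag{6}
$$

$$
|\langle A;B\rangle|\le(|A|+|B|-1)!!\,\big[\mathcal W(A\cup B)-\mathcal W(A)\mathcal W(B)\big].\tag{7}
$$

The proof is in Appendix A. Every term in the bracket contains a factor $G$ from $A$ to $B$ and another from $B$ to $A$.

#### 2. Decay inside Mott regions

Let $\kappa\ge200J$. A site is *insulating*, with filling $m\in\{0,1,2\}$ and margin $\kappa$, if at all times

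$$
V_l+Um\ge\kappa,\qquad V_l+U(m-1)\le-\kappa .
$$

The second condition is omitted for $m=0$. A site has *depth* $w$ if all sites within distance $w$ are insulating. A bond has depth $w$ if both its ends do.

**Lemma 2.** *If $l$ or $j$ has depth $w$, then*

$$
G(l,s;j,s')\le5e^{-|l-j|-\kappa|s-s'|/2}+e^{-w}\Gamma.\tag{8}
$$

*Proof.* By time reflection we may assume that $l$ has depth $w$. On an insulating site, split $b=b^++b^-$ with $b^+=b\,\mathbf 1_{n>m}$, and split $G=G^++G^-$ accordingly. Entrywise,

$$
[b^+,b^\dagger]\le m+1,\qquad[b^-,b^\dagger]\ge-m,\qquad[b^\pm,b]=\mp b^2\mathbf 1_{n=m+1},
$$

where the first two commutators are diagonal. All propagators and boundary vectors are nonnegative. The equations of motion therefore give

$$
(\pm\partial_s+\kappa)G^\pm(l,s)\le3\Big[\delta_{lj}\delta(s-s')+J\sum_{l'=l\pm1}G(l',s)\Big],
$$

with the second argument of $G$ suppressed. Integrating from $\mp\infty$ and adding,

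$$
G(l,s)\le3\delta_{lj}e^{-\kappa|s-s'|}+3J\sum_{l'=l\pm1}\int e^{-\kappa|s-\sigma|}G(l',\sigma)\,d\sigma .
$$

With the weight $e^{|l-l'|+\kappa|s-\sigma|/2}$, the last kernel has mass at most $24eJ/\kappa<1/3$. Iterating $\lceil w\rceil$ times proves (8). ∎

**Lemma 3.** *Change the hoppings on at most three bonds of depth $w$, linearly in $\lambda\in[0,1]$, during time intervals of total length $\Theta$. If $w$ is large and $\Theta\Gamma(0)\le e^{w/2}$, then $\Gamma(\lambda)\le8\Gamma(0)$.*

*Proof.* Equations (7) and (8), summed over the directed bonds $(z,z')$, give

$$
|\partial_\lambda G(u;v)|\le3J\sum_{(z,z')}\int G(u;z,s)\,G(z',s;v)\,ds\le18J\,\Gamma\left(\frac{20}\kappa+\Theta e^{-w}\Gamma\right).
$$

This is at most $2\Gamma$ as long as $\Gamma\le8\Gamma(0)$. Gronwall's inequality and $e^2<8$ complete the proof. ∎

#### 3. Addition energies

**Lemma 4.** *A connected chain has the following properties.*

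*(a) The excitation gap at fixed atom number $n$ is at least $\Delta_n$.*

*(b) At chemical potential $\mu_n$, a site of depth $w$ has $\varphi_n(l)^2\le(N+1)e^{-w}$. The derivative of $\mu_n$ with respect to the hopping on a bond of depth $w$ is at most $6(N+1)e^{-w}$ in modulus. A chemical potential at which every site is insulating is not an addition energy.*

*(c) If $\mu^0$ denotes the addition energies at zero hopping, then for $1\le j\le n$*

$$
\mu^0_{n-j}-4J\,\frac{n+j}j\le\mu_n\le\mu^0_{n+j}+4J\,\frac{n+j}j .
$$

*(d) Suppose that all hoppings equal $J$ and the mean density is bounded. If all sites outside an interval of length $\ell$ are insulating at both $\mu_{n-1}$ and $\mu_n$, then $\Delta_n\ge(J/C)^{2\ell+C\ln N}$.*

*Proof.* (a) By (7), the connected ground-state correlation of any two neutral monomials is $O(e^{-\Delta_ns})$ as $s\to\infty$. These monomials span the operators on the $n$-atom space.

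(b) At $\mu_n$ we have $G(l,s;j,0)\to\varphi_n(l)\varphi_n(j)$ as $s\to\infty$, so the first claim follows from (8). Next, apply (7) to $A=b_z^\dagger b_{z'}(0)$ and $B=b_j(s)b_j^\dagger(-s)$. Letting $s\to\infty$ and dividing by $\varphi_n(j)^2$ gives

$$
|\langle A\rangle_{\psi_{n+1}}-\langle A\rangle_{\psi_n}|\le3\varphi_n(z)\varphi_n(z').
$$

The second claim now follows from the Feynman-Hellmann theorem. If every site were insulating at $\mu_n$, taking $w\to\infty$ would contradict $\varphi_n>0$.

(c) The hopping changes $E_k$ by at most $2Jk$. By convexity, $(E_n-E_{n-j})/j\le\mu_n\le(E_{n+j}-E_n)/j$.

Part (d) is proved in Appendix B. ∎

We use (c) with $j\approx\sqrt JN$. It gives $\mu_n=\mu_n^0+O(\sqrt J)$ wherever the atomic addition energies have spacing $O(1/N)$.

## III. Ramping a gas that contains Mott barriers

### A. Spectrum of the separate domains

#### 1. Gap of a superfluid shell

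Consider a macroscopic block of the trapped chain on one side of the center, say $x\ge0$. Suppose that its atomic profile drops from $m+1$ to $m$, with $m\in\{0,1\}$, at an interior point $x_p$. Put $\mu_p=x_p^2+Um$. We call the block a *step* if $x_p$ is the only point of the closed block where $x^2+Uk=\mu_p$ for some integer $k\ge0$.

**Lemma 5.** *For small $J$, a step has $\Delta_n\ge x_p/R$ for all $n$ within $O(J^{1/5}N)$ of its atomic population.*

In a linear potential, adding an atom translates the step by one site, so the charge gap equals the local force $F=2x_p/R$. The proof shows that the curvature of the trap changes this only slightly.

*Proof.* Choose a small $\delta>0$, and then $J$ small. By Lemma 4(c), the relevant addition energies are $\mu_p+O(J^{1/5})$. By Lemma 4(b), cutting the bonds at $x_p\pm\delta$ changes them by $O(e^{-cN})$, and the two outer pieces have no addition energies in this range. It thus suffices to treat the central piece. Number its sites $1,\dots,\Lambda$ and call its population $n$, so that $n\le C\delta R$.

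Its potential is ${\rm const}+Fl+f(l)$, with $f(l)=(x_l-x_p)^2$. Extend $f$ smoothly, with compact support and

$$
|f|\le C\delta^2,\qquad|f'|\le C\delta/R,\qquad|f''|\le C/R^2 .
$$

Consider the potentials $V_l={\rm const}+Fl+\beta f(l+y)$ for $\beta\in[0,1]$ and $y\in\mathbb R$, with ground-state energies $E_n(y)$. Their relevant addition energies are $\mu_p+O(\delta^2+J^{1/5})$. Both ends of the piece therefore have depth $\delta R/3$, with margin $\kappa=x_p\delta/2$.

Now take sites $1,\dots,\Lambda+1$ with $n+m+1$ atoms. Give the first bond the hopping $\lambda J$ and the last bond $(1-\lambda)J$, and call the ground-state energy $\mathcal E_n(\lambda,y)$. At $\lambda=0$ the isolated first site holds $m+1$ atoms. At $\lambda=1$ the isolated last site holds $m$. Hence

$$
E_{n+1}(y)=E_n(y+1)+Fn+B_n(y),
$$

$$
B_n(y)=Um+(m+1)V_1-mV_{\Lambda+1}+\mathcal E_n(1,y)-\mathcal E_n(0,y).
$$

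Lemma 4(b) gives $B_n(y)-B_{n-1}(y)=O(e^{-cN})$. Subtracting the identities for $(n,y)$ and $(n-1,y-1)$, we obtain

$$
\Delta_n(y)=F+\big[E_n(y+1)+E_n(y-1)-2E_n(y)\big]+\big[B_n(y)-B_n(y-1)\big]+O(e^{-cN}).\tag{9}
$$

Suppose that $\inf_y\Delta_n(y)\ge F/2$ for a given $\beta$. Let $Y=\beta\sum_lf'(l+y)n_l$. The excitation energies $\omega_\alpha$ are at least $F/2$, and they obey the sum rule

$$
2\sum_\alpha\omega_\alpha|Y_{\alpha0}|^2=\langle[Y,[H,Y]]\rangle\le2Jn\max|f''|^2 .
$$

It follows that

$$
|E_n''(y)|\le n\max|f''|+2\sum_{\alpha\neq0}|Y_{\alpha0}|^2/\omega_\alpha\le C\delta/R .
$$

We also have $|B_n'|\le C\delta/R$. This is clear for the explicit terms. For the others, use

$$
\partial_y\partial_\lambda\mathcal E_n=-\int\langle\partial_\lambda H(s);Y(0)\rangle\,ds .
$$

By (7) and (8), the range $|s|\le N^2$ contributes at most $C(J/\kappa)\max|f'|+O(e^{-cN})$. The rest is exponentially small. Indeed, by Lemma 4 the interpolating chain has a gap of at least $\Delta_n(y+1)-O(e^{-cN})\ge F/3$.

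For small $\delta$, Eq. (9) therefore improves the assumed bound $F/2$ to $3F/4$. At $\beta=0$ both brackets vanish, so this bound holds without any assumption. Since $\inf_y\Delta_n(y)$ is continuous in $\beta$, it holds at $\beta=1$. Restoring the two bonds leaves a gap larger than $F/2$. ∎

#### 2. Cutting the barriers

Cut the bonds at $\pm x_*$ and, in case A, also the central bond. Write $H=H_c-K$, where $K=\sum_zK_z$ and $K_z=J(b_z^\dagger b_{z+1}+{\rm h.c.})$ on each cut bond. Let $E_c(\mathbf k,U)$ be the ground-state energy of $H_c$ with block populations $\mathbf k$.

We need the populations for which $E_c(\mathbf k,U_i)$ is within $1/4$ of its minimum. Their atomic energies are within $O(JN)$ of the atomic minimum. Changing the population of a step by $j$ costs at least $cj^2/N-C$ in the atomic limit. These populations therefore differ from the atomic ones by $O(\sqrt JN)$. We hold them fixed as $U$ varies along the ramp.

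*Case A.* Up to $O(\sqrt J)$, the inner and outer blocks have addition energies $\mu_{\rm in}=U+x_-^2$ and $\mu_{\rm out}=x_+^2$. Our assumptions give

$$
\mu_{\rm in}-x_*^2=U-\tfrac12U_i\in(0,U),\qquad\mu_{\rm out}-x_*^2=\tfrac12U_i\in(0,U),\qquad\mu_{\rm in}\in(U,2U).
$$

All four blocks are thus steps, with charge gaps at least $\gamma=c/N$.

*Case B.* The two wings are steps with $x_p=1$ and $\mu_{\rm out}=1+O(J^{1/5})$. By Lemma 4(b), the core has no addition energy in $[\frac12+200J,\,U-200J]$, for any hopping up to $J$. By continuity, exactly $L_{\rm in}$ of its addition energies lie below this interval.

The excess population $d$ of the core is therefore nonnegative. Otherwise, moving an atom in from a wing would gain nearly $1/2$. Since $d\le CJ^{1/5}N$, Lemma 4(c) gives

$$
U-200J\le\mu_{\rm in}\le U+CJ^{2/5}.\tag{10}
$$

For $d=0$ the charge gap of the core is of order one. For $d\ge1$ its removal energy also obeys (10), and Lemma 4(d) applies with $\ell=CJ^{1/5}N$. All charge gaps are then at least

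$$
\gamma=\exp[-CJ^{1/5}\ln(1/J)\,N].
$$

In both cases, the bonds at $\pm x_*$ have depth $w=c_0N$ at both $\mu_{\rm in}$ and $\mu_{\rm out}$. The central bond of case A has this depth at $\mu_{\rm in}$. Neither $c_0$ nor the margin $\kappa$ depends on $J$.

### B. The frozen branch

Fix such a $\mathbf k$. Let $\psi$ be the corresponding ground state of $H_c$, and temporarily subtract $E_c(\mathbf k,U)$ from both Hamiltonians. Define

$$
\Phi=\Phi_{\mathbf k}(U)=\frac{e^{-s_0H}\psi}{\|e^{-s_0H}\psi\|},\qquad s_0=\epsilon N .\tag{11}
$$

We will show that this imaginary time is long enough to repair the cuts, but too short for atoms to tunnel through the barriers.

#### 1. Approximate eigenstates

Consider the ensemble that uses $H$ for $|s|<s_0$, and $H_c$ otherwise. For $|s|>s_0$, give each block its own addition energy as chemical potential. For $|s|<s_0$, use $\mu_{\rm in}$ everywhere.

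Before the bonds are restored, $\Gamma\le(N+1)e^{Cs_0}$. For a small $\epsilon$, independent of $J$, Lemma 3 therefore gives $\Gamma\le e^{w/20}$ after they are restored.

For operators $A$ at times $s\le0$, let $|A\rangle$ be the vector obtained at time zero by inserting them, normalized so that $|1\rangle=\Phi$. Put $\bar A=A-\langle A\rangle$ and $\Pi=1-|\Phi\rangle\langle\Phi|$. If $A^*$ is the time-reflected adjoint, then

$$
\|\Pi|A\rangle\|^2=\langle A^*;A\rangle .
$$

Below, $K$ is inserted at time $-s_0$. Since $H\psi=-K\psi$, we have

$$
E:=\langle\Phi|H|\Phi\rangle=-\langle K\rangle=O(1),\qquad(H-E)\Phi=-|\bar K\rangle .
$$

**Lemma 6.** *There is $c_1>0$, independent of $J$, such that with $\eta=e^{-c_1N}$,*

$$
\|(H-E)\Phi\|\le\eta,\qquad\|\Pi|\bar K\bar I(s)\rangle\|\le\eta\quad\text{for all }s\le0 .\tag{12}
$$

*Proof.* The legs of $K_z$ and $K_z^*$ have depth $w$ and are $2s_0$ apart in time. Equations (7) and (8) give the first bound. For the second, treat each term $\bar K_z\bar I_l(s)$ separately.

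Suppose first that $l$ is at least $w/2$ sites from the bond. Applying (7) between $\bar K_z^*\bar K_z$ and $\bar I_l^*\bar I_l$ gives

$$
\big\||\bar K_z\bar I_l\rangle\big\|^2\le N^4\big\||\bar K_z\rangle\big\|^2+CN^4e^{-w}\Gamma^4,
$$

which is exponentially small.

Otherwise all legs have depth $w/2$, and every factor $G$ is at most $5e^{-\kappa|s-s'|/2}+e^{-w/2}\Gamma$. There are two possibilities.

- If $|s+s_0|\le s_0/2$, the product $A=\bar K_z\bar I_l$ is separated from $A^*$ by a time of at least $s_0$. Then (7) makes $\langle A^*;A\rangle$ exponentially small.
- If $|s+s_0|>s_0/2$, the squared norm of $|\bar K_z\bar I_l\rangle$ is the connected correlation of $K_z$ with the other three insertions. These are at least $s_0/2$ away in time, so (7) applies again.

Summing over $z$ and $l$ costs only a factor $O(N)$. ∎

#### 2. Real-time evolution

The spectrum of $H$ need not have a useful gap near $E$. We therefore construct the correction term of Kato's adiabatic argument [16] directly.

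Let $\xi(s)=|\bar I(s)\rangle$. Differentiating (11) gives

$$
\partial_U\Phi=-\int_{-\infty}^0\xi(s)\,ds .
$$

On either side of $s=-s_0$, direct differentiation gives $\partial_s|I(s)\rangle=H|I(s)\rangle+|KI(s)\rangle$. Hence

$$
\Pi(H-E)\xi(s)=\xi'(s)-\Pi|\bar K\bar I(s)\rangle .
$$

Since $I$ is diagonal and $0\le I\le N^2$, positivity gives $\|\xi\|\le N^2$. Lemma 6 then yields

$$
(H-E)\xi(s)=\xi'(s)+O(N^2\eta).\tag{13}
$$

To control large $|s|$, note that the eigenvalue equation bounds the ratio of two components of $\psi$ related by one hop by $CN^2/J$. Any two configurations in the sector are connected by at most $NL$ hops. Thus all components are at least $e^{-N^{5/2}}$ for large $N$. Together with the gap $\gamma$, this gives

$$
\big|e^{-sH_c}(I-\langle I\rangle_\psi)\psi\big|\le N^2\min\{1,e^{N^{5/2}-\gamma s}\}\,\psi .\tag{14}
$$

Set $T=N^3/\gamma$. By (14), both $T\xi(-T)$ and $\int_{-\infty}^{-T}\xi\,ds$ have norm $O(e^{-N^2})$. Moreover, $|\partial_U\psi|\le N^2T\psi$.

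For $|s|\le T$, differentiating $\xi(s)$ in $U$ either inserts another $I$ over a time of at most $T$, or differentiates $\psi$, or differentiates a normalization. Positivity therefore gives $\|\partial_U\xi(s)\|\le CN^4T$.

Define $\Xi=\int_{-T}^0s\,\xi(s)\,ds$. Integrating (13) by parts, we find

$$
(H-E)\Xi=\partial_U\Phi+O(N^2T^2\eta),\qquad\|\Xi\|+\|\partial_U\Xi\|\le CN^4T^3 .
$$

Now insert $e^{-i\int E\,dt}(\Phi+i\dot U\Xi)$ into the Schrödinger equation. Up to a phase, the residual is

$$
-(H-E)\Phi+i\dot U\big[\partial_U\Phi-(H-E)\Xi\big]-\dot U^2\partial_U\Xi .
$$

By Duhamel's formula, the exact evolution of $\Phi_{\mathbf k}(U_i)$ equals $\Phi_{\mathbf k}(U(t))$, up to a phase and an error of norm at most

$$
C\big(\tau\eta+N^2T^2\eta+N^{13}\gamma^{-3}/\tau\big).\tag{15}
$$

Take $c=c_1/2$ and $J$ small. Then (15) is $O(1/N)$ throughout both ranges of $\tau$ in the theorem.

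### C. Decomposition of the initial state

Several branches can be degenerate at $U_i$. Let $\mathcal K$ consist of those $\mathbf k$ for which $E_c(\mathbf k,U_i)$ exceeds its minimum by less than $\gamma/2$.

Two members of $\mathcal K$ differ by at most one atom in each block. Indeed, suppose $k_j\ge k_j'+2$, and choose $i$ with $k_i<k_i'$. Move one atom from block $j$ to block $i$ in $\mathbf k$, and one the opposite way in $\mathbf k'$. By convexity and the charge-gap bound, the sum of the two energies falls by at least $\gamma$, which is impossible. In particular, $|\mathcal K|\le16$.

Put $T'=N^4/\gamma$. At $U=U_i$, consider the normalized vectors

$$
\Upsilon_\lambda\propto e^{-s_0H}e^{-T'(H+\lambda K)}\Psi(0),\qquad0\le\lambda\le1 .
$$

At $\lambda=0$ we have $\Upsilon_0=\Psi(0)$, and the associated ensemble is stationary. By Lemma 4(c) its chemical potential is $\mu_{\rm out}+O(J^{1/5})$, and in case A this also agrees with $\mu_{\rm in}$ to the same accuracy. All cut bonds thus have depth $w$, and Lemma 3 gives $\Gamma\le8(N+1)$ for every $\lambda$.

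The derivative $\partial_\lambda\Upsilon_\lambda$ is an integral of the vectors $-|\bar K(s)\rangle$ over $-s_0-T'\le s\le-s_0$. Each has norm at most $\eta$, as in Lemma 6. Hence

$$
\|\Upsilon_1-\Psi(0)\|\le T'\eta .
$$

At $\lambda=1$, the factor $e^{-T'H_c}$ suppresses everything except the ground states of the sectors in $\mathcal K$, by a relative factor $e^{-N^4/2}$. The overlap of $\Psi(0)$ with a lowest state of $H_c$ is at least $e^{-N^{5/2}}$, by the component bound used for (14). The last factor $e^{-s_0H}$ changes relative norms by at most $e^{CN^3}$. Therefore

$$
\Psi(0)=\sum_{\mathbf k\in\mathcal K}a_{\mathbf k}\Phi_{\mathbf k}(U_i)+O(1/N).
$$

Positivity of the vectors gives $0\le a_{\mathbf k}\le2$. Combining this with (15), we obtain for all $t\le\tau$

$$
\Psi(t)=\sum_{\mathbf k\in\mathcal K}a_{\mathbf k}e^{-i\phi_{\mathbf k}(t)}\Phi_{\mathbf k}(U(t))+O(1/N).\tag{16}
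$$

### D. Core population and heat

Choose any $\mathbf k\in\mathcal K$, and let $k_{\rm in}$ be its population inside $\pm x_*$. Write $\Phi^{(\sigma)}$ for (11) with $s_0$ replaced by $\sigma\le s_0$.

The commutator $[N_{\rm in},H]$ contains only hoppings on cut bonds. Commuting $N_{\rm in}$ through $e^{-\sigma H}$ and using (6) and (8) gives

$$
\|(N_{\rm in}-k_{\rm in})\Phi^{(\sigma)}\|\le C\sigma .
$$

The proof of Lemma 6 also gives $\|\partial_\sigma\Phi^{(\sigma)}\|\le Ce^{-\kappa\sigma}+\eta$. For $\sigma=\kappa^{-1}\ln N$ we thus have $\|\Phi-\Phi^{(\sigma)}\|\le C/N$. This holds for every branch in (16), which proves the first inequality in (3).

Restore the energy shifts and define

$$
Q_*=E_c(\mathbf k,U_f)-E_{\rm gs}(U_f).
$$

The branches in (16) have energies within $O(1)$ of one another. By Lemma 6, the operator $H(U_f)-E_c(\mathbf k,U_f)$ therefore maps their sum to a vector of bounded norm. The remainder in (16) changes the energy by $O(1)$, since $\|H\|\le CN^2$. This proves the second inequality in (3).

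In case A, replacing both terms of $Q_*$ by atomic energies costs $O(JN)$. The frozen populations correspond to $y=U_i+O(\sqrt J)$ in (2), while the final ground state has $y=U_f$. The difference is $\frac12R\,\delta U^2+O(\sqrt JN)$, which is (4). Its leading term is even in $\delta U$. As long as the barrier survives, lowering the interaction is obstructed just as raising it is.

In case B, move the $d$ excess atoms from the core to a wing, one at a time. Each removal gains at least $U_f-200J$, and each addition costs at most $1+CJ^{1/5}$. Also $E_{\rm gs}\le\min E_c$, because $K$ has zero expectation at fixed block populations. This proves (5).

## IV. Recovery of adiabaticity

Suppose that the full Hamiltonian has a gap of at least $g$, with $g\le1$, along the ramp. Repeat the Duhamel argument with the true ground state $\Phi$ and $\Xi=(H-E_{\rm gs})^{-1}\partial_U\Phi$. Differentiating the reduced resolvent gives $\|\Xi\|+\|\partial_U\Xi\|\le CN^4/g^3$. The state error is thus at most $CN^4/(g^3\tau)$, and

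$$
Q(\tau)\le\frac{CN^{10}}{g^6\tau^2}.\tag{17}
$$

### A. A single Mott domain

In case C, cut the central bond. The two halves are identical steps with $x_p=1$, so the addition energies occur in equal pairs. Since $N$ is even, the charge gap of the cut chain is that of one half with $N/2$ atoms. By Lemma 5 it is at least $1/R$.

The central bond has depth proportional to $N$. By Lemma 4, restoring it changes the charge gap by $O(e^{-cN})$. Hence $g\ge1/N$, and (17) gives $Q\le CN^{16}/\tau^2$.

### B. Exponentially slow ramps

Lemma 4(d) applies to the whole chain with $\ell=L$ and gives $g\ge(J/C)^{CN}$. Inserting this in (17) completes the proof of the theorem. ∎

Conversely, (17) must be compatible with an extensive heat at $\tau=e^{cN}$. Whenever the plateau is extensive, the minimum gap along the ramp is therefore $e^{-\Theta(N)}$.

## V. Conclusion

We have shown that a Mott barrier changes the adiabatic time of the trapped Bose-Hubbard chain from polynomial to exponential in the atom number. Over an exponentially wide range of ramp times, each domain follows the ramp at fixed population. The resulting heat is extensive and is not reduced by slowing down. In particular, the two-tier cloud retains a heat $\delta U^2/(V_0N)$, at leading order in the hopping, for every ramp time $\tau=N^p$ with $p\ge17$.

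The theorem requires small hopping and a barrier that is present throughout the ramp. It does not cover the couplings $U/J=4$ to $6$ simulated in Ref. [2], or the initial formation of a barrier. The exponent 17 has not been optimized. For a superfluid core the plateau is proved only from a small exponential time onward. An inverse-polynomial bound on the charge gap of that core would extend it to polynomial times through (15).

## Appendix A: Pairing inequalities

We first use the same Fock state as boundary vector at two finite times. Sending these times to $\pm\infty$ gives the ensembles of Sec. II B.

Introduce a second copy $\tilde b_l$, and put $\nu_l=n_l+\tilde n_l$ and $p_l=b_l\tilde b_l$. The doubled Hamiltonian is

$$
\mathbb H=\sum_l\Big[\frac U2\nu_l(\nu_l-1)+V_l\nu_l\Big]-\sum_lJ_l\big(b_l^\dagger b_{l+1}+\tilde b_l^\dagger\tilde b_{l+1}+{\rm h.c.}\big)-U\sum_lp_l^\dagger p_l .\tag{A1}
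$$

The doubled Fock state is proportional to $\prod_l(p_l^\dagger)^{n_l}|0\rangle$.

Fix a set $S$ of legs. Assign a subset $S_1$ to the first copy and its complement $S_2$ to the second. Expand $\langle S_1\rangle\langle S_2\rangle$ in the last two terms of (A1). The ordered list of vertices and legs determines every $\nu_l(s)$. The first term of (A1) thus contributes a positive factor that does not depend on the assignment.

Write $p_l=\frac12(b_l\tilde b_l+\tilde b_lb_l)$ and apply Wick's theorem in the vacuum. Each hopping, each $p_l$ and each $p_l^\dagger$ joins two contraction lines. A contraction therefore consists of closed loops and of open strands that match the legs in pairs.

Orient lines of the first copy forward in time, and lines of the second backward. Hopping preserves the copy, while $p_l$ and $p_l^\dagger$ join opposite copies. The allowed assignments of copies to lines are then exactly the orientations of the loops and strands.

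Call creators in $S_1$ and annihilators in $S_2$ *sources*, and the other legs *sinks*. A matching is *compatible* with $(S_1,S_2)$ if each pair joins a source to a sink. Summing over everything except the matching $\pi$ gives

$$
\langle S_1\rangle\langle S_2\rangle=\sum_{\pi\ \text{compatible}}w_\pi ,\tag{A2}
$$

with weights $w_\pi\ge0$ independent of the partition.

To prove (6), fix a leg $u\in A$. A matching that is compatible with $(A,\emptyset)$ and pairs $u$ with $v$ is also compatible with $(\{u,v\},A\setminus\{u,v\})$. Hence

$$
\langle A\rangle\le\sum_v\langle uv\rangle\,\langle A\setminus\{u,v\}\rangle ,
$$

and (6) follows by induction.

To prove (7), compare the partitions $(A\cup B,\emptyset)$ and $(A,B)$. Matchings with no pair joining $A$ to $B$ cancel. For any other $\pi$, orient its pairs to obtain a compatible partition $(S_1,S_2)$. Reversing a pair that joins $A$ to $B$ moves exactly one leg of $A$ to the other copy. We can therefore choose the orientation so that $A\cap S_1$ is not neutral. Then

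$$
w_\pi\le\mathcal W(S_1)\mathcal W(S_2)\le\mathcal W(A\cup B)-\mathcal W(A)\mathcal W(B),
$$

because every term in the middle product is a distinct pairing that joins $A$ to $B$. There are at most $(|A|+|B|-1)!!$ matchings. ∎

## Appendix B: Lower bound on the charge gap

We use positivity in a basis of pairings, an idea familiar from the ordering of energy levels in spin chains [17].

**Convexity.** Let $P_{lj}=b_l^\dagger\tilde b_j^\dagger+b_j^\dagger\tilde b_l^\dagger$. A *pattern* consists of two ordered *ends* $(l,j)$ and a multiset of $n-1$ unordered pairs of sites. On formal linear combinations of patterns, define the maps

$$
\iota:\ \text{pattern}\mapsto b_l^\dagger b_j^\dagger\prod P\,|0\rangle,\qquad\iota_0:\ \text{pattern}\mapsto P_{lj}\prod P\,|0\rangle ,
$$

where the product runs over the $n-1$ pairs.

The hopping in (A1) moves one point of a pattern. In $p_z^\dagger p_z=\frac12P_{zz}\,p_z$, the operator $p_z$ acts on each pair of points at $z$ by the rules

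$$
P_{zi}P_{zk}\to P_{ik},\qquad P_{zz}\to2,\qquad b_z^\dagger P_{zk}\to b_k^\dagger,\qquad b_z^\dagger b_z^\dagger\to0 .
$$

The two maps thus give the same action, except on the pair formed by the two ends. There is consequently a matrix $M$, with nonpositive off-diagonal entries, such that

$$
\mathbb H\,\iota=\iota M,\qquad\mathbb H\,\iota_0=\iota_0(M-U\delta_{lj}).
$$

By the Perron-Frobenius theorem, $M$ has a nonnegative eigenvector. Its image under $\iota$ is a nonzero nonnegative eigenvector of $\mathbb H$. After normalization it must equal

$$
\psi_{n+1}\otimes\psi_{n-1}=\sum_{l,j}b_l^\dagger b_j^\dagger\chi_{lj}.\tag{B1}
$$

Here $\chi_{lj}\ge0$ is symmetric under exchange of the copies, and $\|\chi_{lj}\|\le1$.

The vector $X=\sum P_{lj}\chi_{lj}$ has $n$ atoms in each copy and satisfies

$$
\mathbb HX=(E_{n+1}+E_{n-1})X-U\sum_zP_{zz}\chi_{zz}.
$$

We have $X\ge P_{zz}\chi_{zz}$ and $\|X\|\le N^C$. The variational principle therefore gives

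$$
\Delta_n\ge N^{-C}\max_z\|\chi_{zz}\|^2\ge0 .\tag{B2}
$$

**Location of the ends.** Assume now the hypotheses of Lemma 4(d). By (B1), some $\chi=\chi_{lj}$ has $\|\chi\|\ge N^{-C}$. Put $h=b_lb_j\psi_{n+1}$ and $\Omega=\psi_{n-1}\otimes\psi_{n-1}$. Positivity and exchange symmetry give

$$
\chi\le h\otimes\psi_{n-1},\qquad\chi\le\psi_{n-1}\otimes h .\tag{B3}
$$

Multiplying these bounds and summing over configurations gives the first inequality in

$$
\|\chi\|\le\langle\psi_{n-1}|h\rangle\le\varphi_n(l)\varphi_{n-1}(j)+\varphi_n(j)\varphi_{n-1}(l).
$$

The second is (6) for $b_z^\dagger(s)\,b_l(0)b_j(0)\,b_z^\dagger(-s)$ in the state $\psi_n$, as $s\to\infty$. By Lemma 4(b), both ends lie within $C\ln N$ of the exceptional interval. Thus $r=|l-j|\le\ell+C\ln N$.

Under the probability distribution $\Omega^2$, the function $\chi/\Omega$ has second moment $\|\chi\|^2$. By (B3), its fourth moment is at most $\|h\|^4$. Hölder's inequality then gives

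$$
\langle\Omega|\chi\rangle\ge\|\chi\|^3/\|h\|^2\ge N^{-C}.\tag{B4}
$$

**Bringing the ends together.** The eigenvector of $M$ is invariant under $e^{-r(M-E_{n+1}-E_{n-1})}$, whose path expansion is nonnegative. Keep only the histories in which no reconnection involves an end, the second end stays at $j$, and the first takes one step toward $j$ in each unit time interval. Call the path of the first end $\omega$. Its hop times range over a set of measure one. The potentials are bounded, and the addition energies are bounded below, so

$$
\chi_{jj}\ge(J/C)^r\int S_\omega^+\chi\,d\omega,\qquad S_\omega^\pm=\mathcal T\exp\Big\{-\int_0^r\big[\mathbb H-2E_{n-1}\pm U(\nu_{\omega(s)}+\nu_j)\big]ds\Big\}.
$$

The Cauchy-Schwarz inequality in the path expansion gives

$$
\langle\Omega|\chi\rangle^2\le\langle\Omega|S_\omega^+\chi\rangle\,\langle\Omega|S_\omega^-\chi\rangle .\tag{B5}
$$

We claim that $\|S_\omega^-\|\le e^{Cr}$. By the Feynman-Hellmann theorem, it suffices to bound the site densities $\rho_z$ in a $k$-atom ground state with bounded potentials and bounded mean density. Convexity gives $\mu_{k-1}\le(E_{2k}-E_k)/k\le C$. Using $b_z\psi_k$ as a trial state gives

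$$
U\langle n_z(n_z-1)\rangle\le(\mu_{k-1}-V_z)\rho_z+J\sum_{z'=z\pm1}\sqrt{\rho_z\rho_{z'}} .
$$

At the site of largest density this implies $U(\rho_z-1)\le C$, which proves the claim.

Equations (B4) and (B5) now give $\|\chi_{jj}\|\ge(J/C)^rN^{-C}$. Inserting this in (B2) proves Lemma 4(d). ∎
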